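\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{On the center of a locally compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheoremstyle{it}{}{}{\itshape}{}{\scshape}{.}{.5em}{}
\newtheoremstyle{up}{}{}{\upshape}{}{\scshape}{.}{.5em}{}
\theoremstyle{it}
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{coro}[defin]{Corollary}
\theoremstyle{up}
\newtheorem{rema}[defin]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\fr}{\mathfrak}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prim}{Prim}
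\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of M\"uger, the chain group $C(G)$ of a compact group $G$ is dual to its
center. Chirvasitu asked whether this remains true for all locally compact groups when
$C(G)$ is defined by weak containment. We show that it does not, even for simply connected
metabelian Lie groups, and that it does after passing to the largest Hausdorff quotient:
$C(G)/\ol{\{1\}}\cong\wh{Z(G)}$ as topological groups, for every locally compact $G$. No
quotient is needed for finitely generated groups, for linear algebraic groups over local
fields of characteristic zero, or for connected Lie groups with closed adjoint group. If
the relations come from tensor products of arbitrary length, as in the original definition
of Baumg\"artel and Lled\'o, then no quotient is needed for any almost connected group.
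Here no bound on the length suffices.
\end{abstract}

\section{Introduction}

The center of a compact group $G$ can be read off from its fusion rules. Baumg\"artel and
Lled\'o \cite{BL} formed a `chain group' $C(G)$ by identifying irreducible representations
that occur in a common tensor product of irreducible ones, and they conjectured that
$C(G)\cong\wh{Z(G)}$. M\"uger \cite{Mu} proved this, working with a presentation of
$C(G)$, due to Bernstein, that involves only products of two factors. There are analogues
for fusion categories \cite{GN}, cosemisimple Hopf algebras \cite{Ch1} and some classes of
Lie algebras \cite{Ch3}.

For locally compact groups containment has to be replaced by weak containment, and $C(G)$
inherits a topology from the unitary dual $\wh G$. This was done by Chirvasitu \cite{Ch2}.
He obtained $C(G)\cong\wh{Z(G)}$ for several classes, among them the connected nilpotent
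groups, the connected semisimple Lie groups and the countable groups with infinite
conjugacy classes (icc), and he asked whether it holds for all locally compact groups.

In this paper we answer the question in the negative and identify the defect. For
\emph{every} locally compact group, the kernel of the canonical map $C(G)\to\wh{Z(G)}$ is
the closure of the identity, and the quotient is topologically isomorphic to $\wh{Z(G)}$
(Theorem \ref{th-main}). For compact $G$ the dual is discrete and this is M\"uger's
theorem. The kernel vanishes for large classes of groups, which include the three just
named (Theorem \ref{th-binary}), but it is non-trivial for a centerless group
$\ZZ_p\rtimes\ZZ$, for a countable nilpotent group and for a connected Lie group (Theorem
\ref{th-counter}). The last failure has a different cause from the other two. Beyond the
compact case Bernstein's presentation is no longer equivalent to the definition by products
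of arbitrary length, and with the latter the duality holds for all almost connected groups
(Theorem \ref{th-conn}).

\section{Definitions and Preparations}

Groups are locally compact, representations are unitary, and $\wh G$ carries the Fell
topology. We write $Z=Z(G)$, and $G^0$ for the identity component. The regular
representation of a quotient $G/N$ is $\lambda_{G/N}$, also when it is regarded as a
representation of $G$. The symbol $\prec$ means weak containment, and
$\supp\pi=\{\sigma\in\wh G:\sigma\prec\pi\}$.

We use the following facts from \cite[Appendices E, F]{BHV} and \cite{Dix} freely. Weak
containment is preserved by direct sums, tensor products, conjugation, restriction and
induction. Every $\pi$ is weakly equivalent to the sum of the elements of $\supp\pi$, and
the closure of $S\subset\wh G$ is the support of $\bigoplus_{\sigma\in S}\sigma$. A group
element that acts as a scalar in $\pi$ acts as the same scalar in every $\pi'\prec\pi$.
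Finally,
\begin{equation}\label{eq-proj}
\pi\otimes\Ind_N^G\rho\cong\Ind_N^G(\pi|_N\otimes\rho).
\end{equation}
In particular $\pi\otimes\lambda_{G/N}$ is a multiple of $\lambda_{G/N}$ if $\pi$ is
trivial on the closed normal subgroup $N$.

\begin{defin}
Let $2\le k\le\infty$. A map $\varphi$ from $\wh G$ to an abelian group is a t-map of order
$k$ if $\varphi(\ol\sigma)=\varphi(\sigma)^{-1}$ for all $\sigma$, and
\[ \varphi(\tau)=\varphi(\sigma_1)\cdots\varphi(\sigma_n)\quad\text{whenever}\quad
\tau\prec\sigma_1\otimes\cdots\otimes\sigma_n \]
with $n\le k$ finite. The chain group $C_k(G)$ is the abelian group generated by symbols
$[\sigma]$, $\sigma\in\wh G$, subject to these relations. The map $p:\sigma\mapsto[\sigma]$
is onto, and $C_k(G)$ is given the quotient topology. The fibers of $p$ are called classes.
\end{defin}

\begin{rema}
The group $C(G)$ of \cite{Ch2} is $C_2(G)$, while $C_\infty(G)$ corresponds to the
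definition in \cite{BL}. There are surjections $C_2(G)\to C_3(G)\to\cdots\to C_\infty(G)$,
which are bijective for compact $G$. In general they need not be. The reason is that
$\supp(\sigma_1\otimes\sigma_2\otimes\sigma_3)$ is only the \emph{closure} of the union of
the sets $\supp(\tau\otimes\sigma_3)$ with $\tau\prec\sigma_1\otimes\sigma_2$.
\end{rema}

Let $r:\wh G\to\wh Z$ send a representation to its central character. This is a t-map of
every order, so it induces homomorphisms $\alpha_k:C_k(G)\to\wh Z$. The next lemma is
stated in \cite{Ch2}. We give a direct proof.

\begin{lemma}\label{lem-quot}
The map $r$ is a surjective quotient map. Hence so is $\alpha_k$.
\end{lemma}

\begin{proof}
It is continuous because restriction preserves weak containment. The support of
$\Ind_Z^G\chi$ is a non-empty subset of $r^{-1}(\chi)$, so $r$ is onto. Suppose that
$r^{-1}(E)$ is closed and $\chi\in\ol E$. Then
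$\Ind_Z^G\chi\prec\bigoplus_{\eta\in E}\Ind_Z^G\eta$, and the right side is supported in
$r^{-1}(E)$. Thus $\chi\in E$.
\end{proof}

The following is a form of a theorem of Bekka, Lau and Schlichting \cite{BLS}. It takes the
place of the Galois correspondence used in \cite{Mu}.

\begin{lemma}\label{lem-bls}
Let $u$ be a representation of $G$ with kernel $N$ such that $1\prec u$, $\ol u\prec u$ and
$u\otimes u\prec u$. Then $\lambda_{G/N}\prec u$.
\end{lemma}

\begin{proof}
We may assume that $N$ is trivial. Let $P$ be the set of positive definite functions $\phi$
with $0\le\phi\le1=\phi(e)$ whose GNS representation is weakly contained in $u$. It is
closed under products. For $g\ne e$ there is a unit vector $\xi$ such that
$f=\langle u(\cdot)\xi,\xi\rangle$ has $f(g)\ne1$. Then $|1+f|^2/4$ lies in $P$ and is less
than $1$ at $g$.

Let $Q$ be a compact neighborhood of $e$, and $U\subset Q$ an open one. A finite product of
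such functions gives $\phi\in P$ with $\sup_{Q\setminus U}\phi<1$. The probability measures
proportional to $1_Q\phi^n\,dg$ then have mass tending to $1$ on $U$. Hence there are nets
$\phi_i\in P$ and $c_i>0$ with $c_i\int h\phi_i\to h(e)$ for all continuous $h$ supported
in $Q$. For $a,b\in C_c(G)$ we have
\[ \int\big((a*b)^**(a*b)\big)\phi_i\le\|u(a)\|^2\int(b^**b)\phi_i . \]
Take $Q$ large, multiply by $c_i$ and pass to the limit. This gives
$\|a*b\|_2\le\|u(a)\|\,\|b\|_2$, that is, $\|\lambda_G(a)\|\le\|u(a)\|$.
\end{proof}

These two lemmas are all that Theorem \ref{th-main} needs. The rest of this section serves
to prove that $\alpha_k$ is injective in particular cases. \emph{Up to Proposition
\ref{prop-abs}, groups are second countable and representations are separable}, except for
the representations called $u$ in Lemmas \ref{lem-shrink} and \ref{lem-twist}.

Let $\Prim G$ be the primitive ideal space of $C^*(G)$, a standard Borel space. Given a
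decomposition $\pi=\int^\oplus\sigma_x\,d\mu(x)$ into irreducibles and a Borel set
$B\subset\Prim G$, let $E_\pi(B)$ be multiplication by the indicator function of
$\{x:\ker\sigma_x\in B\}$. If $B$ is the open set belonging to an ideal $I$, then
$E_\pi(B)$ is the range projection of $\pi(I)$. Therefore the projection valued measure
$E_\pi$ is independent of the decomposition, is concentrated on $\supp\pi$, takes values in
the center of $\pi(G)''$, and is compatible with subrepresentations and direct integrals.
See \cite{Ef}. Since $[\sigma]$ depends only on $\ker\sigma$, we may regard the classes of
$C_k(G)$ as subsets of $\Prim G$.

\begin{lemma}
Every class is analytic, hence universally measurable.
\end{lemma}

\begin{proof}
For $a\in C^*(G)$, the norm $\|(\sigma_1\otimes\cdots\otimes\sigma_n)(a)\|$ is lower
semicontinuous on $(\Prim G)^n$. The relation
$\tau\prec\sigma_1\otimes\cdots\otimes\sigma_n$ can be tested on a countable dense set of
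elements $a$, so it is Borel. Conjugation is a homeomorphism. An equation $[\sigma]=[\tau]$
holds iff it is a formal consequence of finitely many defining relations. Once we fix the
shape of these relations and which of their entries coincide, for which there are countably
many choices, this is a Borel condition on a finite tuple. Thus a class is a countable
union of projections of Borel sets.
\end{proof}

We say that $\pi$ is \emph{carried by} $c\in C_k(G)$ if $E_\pi(p^{-1}(c))=1$. This holds if
$\supp\pi\subset p^{-1}(c)$. A non-zero representation is carried by at most one class, and
being carried by $c$ passes to subrepresentations, multiples and direct integrals. If
$\pi,\pi'$ are carried by $c,c'$, then $\pi\otimes\pi'$ is carried by $cc'$, because it is
a direct integral of representations $\sigma_x\otimes\sigma'_y$ with $[\sigma_x]=c$ and
$[\sigma'_y]=c'$.

Our criterion for injectivity is a zero-one law, in the spirit of the description of
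invariant subalgebras of the Fourier algebra in \cite{TT}.

\begin{prop}\label{prop-crit}
For each $k$ the following are equivalent.
\begin{itemize}
\item[(a)] $\alpha_k$ is injective.
\item[(b)] Some non-zero subrepresentation of $\lambda_{G/Z}$ is carried by a class.
\item[(c)] There are a closed normal subgroup $N\supset Z$, a representation $\kappa\ne0$
of $G$ with $\kappa|_N$ contained in a multiple of $\lambda_{N/Z}$, and a representation
$\rho\ne0$ of $N$ on which $Z$ acts by a character, such that $\kappa\otimes\Ind_N^G\rho$
is carried by a class.
\end{itemize}
\end{prop}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) with $N=G$ and $\rho=1$. Assume (c), with
character $\chi$ and class $c$. Then $\alpha_k(c)=\chi$. By (\ref{eq-proj}),
$\kappa\otimes\Ind_N^G\rho$ is contained in a multiple of
$\Ind_N^G(\lambda_{N/Z}\otimes\rho)\cong\Ind_Z^G(\rho|_Z)$, hence in a multiple of
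$\Ind_Z^G\chi$. Tensoring with an irreducible of class $c^{-1}$, we get a non-zero
subrepresentation of a multiple of $\lambda=\lambda_{G/Z}$ that is carried by $1$. Thus
$q=E_\lambda(p^{-1}(1))$ is non-zero.

Put $H=G/Z$. For $\sigma\in\wh G$, let $v=\sigma\otimes\ol\sigma$ act on $\mathcal K$. This
is a representation of $H$, and it is carried by $1$. The unitary $(Wf)(h)=v(h)^{-1}f(h)$
on $\mathcal K\otimes L^2(H)$ intertwines $v\otimes\lambda$ with $1\otimes\lambda$. The
subrepresentation of $v\otimes\lambda$ on $\mathcal K\otimes qL^2(H)$ is carried by $1$, so
$W$ maps this space into itself. Hence $qL^2(H)$ is invariant under multiplication by the
coefficients of $v$. As $\sigma$ varies, these coefficients form a self-conjugate family of
continuous functions. They separate the points of $H$, since by the Gelfand--Raikov theorem
an element that is scalar in all irreducibles is central. So they generate $L^\infty(H)$.
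Thus $q$ commutes with $L^\infty(H)$ and with translations, and $q=1$.

Now if $r(\sigma)=1$, then $\sigma\otimes\lambda$ is carried by $[\sigma]$. Being a
multiple of $\lambda$, it is also carried by $1$. Therefore $[\sigma]=1$.
\end{proof}

We need two standard consequences of Mackey's theory.

\begin{lemma}\label{lem-imp}
(i) Let $\theta:G\to H$ be a continuous homomorphism. Suppose that $\pi$ admits a
projection valued measure $E$ on $H$ with $\pi(g)E(B)\pi(g)^{-1}=E(\theta(g)B)$. Then
$(v\circ\theta)\otimes\pi$ is a multiple of $\pi$ for every representation $v$ of $H$.

(ii) If $H$ acts freely and properly on a second countable locally compact space $\Omega$
with a quasi-invariant measure, then $L^2(\Omega)$ is a multiple of $\lambda_H$.
\end{lemma}

\begin{proof}
(i) The unitary $\int v(h)\otimes dE(h)$ intertwines $1\otimes\pi$ with
$(v\circ\theta)\otimes\pi$. (ii) A Borel cross section yields an equivariant Borel map
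$\Omega\to H$, and the imprimitivity theorem applies.
\end{proof}

Let $\gamma$ be the conjugation representation of $G$ on $L^2(G)$. For compact $G$ it is
the sum of the representations $\sigma\otimes\ol\sigma$. The next lemma is a substitute for
this fact. Recall that $C^*(G)$ is nuclear if $G$ is amenable, of type I, or almost
connected. The last case is due to Connes \cite{Co}; see also \cite{Pa}.

\begin{lemma}\label{lem-conj}
(i) If $C^*(G)$ is nuclear, then $\gamma$ is carried by $1\in C_2(G)$.

(ii) If $G$ is discrete and $F$ is the union of its finite conjugacy classes, then
$\gamma\otimes\lambda_{G/F}$ is carried by $1\in C_2(G)$.
\end{lemma}

\begin{proof}
Decompose $L^2(G)$ over the center $\mathcal Z$ of $\lambda_G(G)''$. The left and right
regular representations become integrals of commuting factor representations $\lambda_x$
and $\lambda'_x$, and $\gamma=\int^\oplus\gamma_x$ with
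$\gamma_x(g)=\lambda_x(g)\lambda'_x(g)$. The modular conjugation interchanges the two
regular representations and commutes with the projections of $\mathcal Z$. Hence
$\lambda'_x\cong\ol{\lambda_x}$ for almost all $x$. A factor representation of a separable
$C^*$-algebra has primitive kernel \cite[3.9.1]{Dix}, so $\lambda_x$ is weakly equivalent
to an irreducible $\sigma_x$. If $N$ is a closed subgroup with $C^*(N)$ nuclear, then the
$C^*$-algebra generated by the commuting algebras $\lambda_x(C^*(N))$ and
$\lambda'_x(C^*(N))$ is a quotient of their minimal tensor product, after adjoining units.
Therefore
\begin{equation}\label{eq-nuc}
\gamma_x|_N\prec(\lambda_x\otimes\ol{\lambda_x})|_N .
\end{equation}
With $N=G$ this gives $\gamma_x\prec\sigma_x\otimes\ol{\sigma_x}$ and proves (i).

In (ii), the group $F$ is normal and amenable, and $\mathcal Z\subset\lambda_G(F)''$
because a square summable class function is supported on $F$. So the projections onto the
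spaces $\ell^2(gF)$ commute with $\mathcal Z$. They decompose, and give almost every
$\lambda_x$ a covariant projection valued measure on $G/F$. By Lemma \ref{lem-imp}(i),
$\lambda_{G/F}\otimes\lambda_x$ is a multiple of $\lambda_x$. Inducing (\ref{eq-nuc}) from
$N=F$ we obtain
\[ \lambda_{G/F}\otimes\gamma_x\prec\lambda_{G/F}\otimes\lambda_x\otimes\ol{\lambda_x}
\prec\sigma_x\otimes\ol{\sigma_x}.\qedhere \]
\end{proof}

\begin{lemma}\label{lem-kappa}
Let $G$ be a Lie group with finitely many components and Lie algebra $\fr g$. Let $N$ be a
closed normal subgroup that contains $C=\ker\Ad$ and has $\Ad(N)$ closed in $GL(\fr g)$.
Then some tensor power of $\gamma$ has a subrepresentation $\kappa\ne0$ such that
$\kappa|_N$ is contained in a multiple of $\lambda_{N/Z}$.
\end{lemma}

\begin{proof}
Let $O$ be the set of $X\in\fr g$ such that all eigenvalues of $\ad X$ have imaginary part
in $(-\pi,\pi)$. Let $\Lambda$ be the discrete group of central $X\in\fr g$ with
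$\exp X=e$. On $O$ the exponential map is a local diffeomorphism. Suppose that $X,Y\in O$
and $\exp X=\exp Y$. Then $\exp(\Ad(\exp tY)X)=\exp X$ for all $t$, so $[X,Y]=0$ by local
injectivity, and $\exp(X-Y)=e$. Hence $\ad(X-Y)$ is semisimple with eigenvalues in
$2\pi i\ZZ$. These are differences of eigenvalues of $\ad X$ and $\ad Y$, so they vanish,
and $X-Y\in\Lambda$.

Thus $\exp$ identifies $O/\Lambda$ equivariantly with an open subset of $G$. So
$L^2(O/\Lambda)$ is a subrepresentation both of $\gamma$ and of $L^2(\fr g/\Lambda)$. The
Fourier transform identifies the latter with $L^2(\Lambda^\perp)$, where
$\Lambda^\perp\subset\fr g^*$ is a closed subgroup that spans $\fr g^*$. Let $n=\dim\fr g$,
and let $\mathcal B\subset(\Lambda^\perp)^n$ be the open set of bases of $\fr g^*$. Choose
$(\xi_i)\in\mathcal B$ and $f_i\in C_c(O/\Lambda)$ with $\wh{f_i}(\xi_i)\ne0$. They show
that the intertwiner $L^2(O/\Lambda)^{\otimes n}\to L^2(\mathcal B)$, given by Fourier
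transform and restriction, is non-zero. Hence $\gamma^{\otimes n}$ and $L^2(\mathcal B)$
have a common subrepresentation $\kappa_1\ne0$. Since $\Ad(N)$ is closed, $N/C$ acts freely
and properly on $\mathcal B$. So $\kappa_1|_N$ is contained in a multiple of
$\lambda_{N/C}$.

Let $d=[G:G^0]$, and let $\Omega\subset G^d$ be the open invariant set of tuples that meet
every component. As $C$ centralizes $G^0$, the group $C/Z$ acts freely on $\Omega$. We
claim that the action is proper. It suffices to consider the subgroup $Y=Z(G^0)$, which has
finite index in $C$. Suppose that $y_m\in Y$, that $\omega_m\to(s_1,\dots,s_d)\in\Omega$,
and that $y_m\omega_my_m^{-1}$ converges. The action of $G$ on $Y$ factors through $G/G^0$,
so each sequence $y_m\cdot s_jy_m^{-1}s_j^{-1}$ converges. Multiply these over $j$. Since
$\prod_js_jy_ms_j^{-1}\in Z$, we find that $y_m^d$ converges in $Y/(Y\cap Z)$. This is a
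compactly generated abelian Lie group, so its $d$-th power map is proper. Thus $y_m$ has a
convergent subsequence modulo $Z$, which proves the claim.

It follows that $\kappa_2=L^2(\Omega)\subset\gamma^{\otimes d}$ restricts on $C$ to a
multiple of $\lambda_{C/Z}$. By (\ref{eq-proj}), $\lambda_{N/C}\otimes\kappa_2|_N$ is a
multiple of $\lambda_{N/Z}$. Take $\kappa=\kappa_1\otimes\kappa_2$.
\end{proof}

When $\Ad(G)$ is not closed we cannot take $N=G$. Long tensor products allow us to descend
to a smaller subgroup.

\begin{defin}
A non-zero representation is pure if it is weakly contained in a finite tensor product of
irreducible representations. A closed normal subgroup $N$ is absorbing if $\Ind_N^G\rho$ is
pure for some representation $\rho$ of $N$.
\end{defin}

Tensor products of pure representations are pure. A pure representation has a central
character and is carried by a class of $C_\infty(G)$. The group $G$ itself is absorbing.

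\begin{lemma}\label{lem-ext}
If $N$ is closed and normal and $\tau\in\wh N$, then $\tau\prec\sigma|_N$ for some
$\sigma\in\wh G$.
\end{lemma}

\begin{proof}
The restriction of $\Ind_N^G\tau$ to $N$ is a direct integral of conjugates of $\tau$. So
its measure on $\Prim N$ gives full mass to $G\cdot U$ for each $U$ in a countable base of
open neighborhoods of $\ker\tau$. Decompose $\Ind_N^G\tau=\int^\oplus\sigma_x$ into
irreducibles. For almost all $x$, the set $\supp(\sigma_x|_N)$ meets every $G\cdot U$.
Being closed and invariant, it contains $\tau$.
\end{proof}

\begin{lemma}\label{lem-shrink}
Let $N$ be absorbing and $\pi$ pure. Let $\tau\ne0$ and $u$ be representations of $N$ such
that $u$ satisfies the hypotheses of Lemma \ref{lem-bls} and $u\otimes\tau\prec\pi|_N$. If
$N'=\ker u$ is normal in $G$, then it is absorbing.
\end{lemma}

\begin{proof}
Let $\Ind_N^G\rho$ be pure. By Lemma \ref{lem-bls} and (\ref{eq-proj}),
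\[ \Ind_{N'}^G\big((\tau\otimes\rho)|_{N'}\big)
\cong\Ind_N^G(\lambda_{N/N'}\otimes\tau\otimes\rho)
\prec\Ind_N^G(\pi|_N\otimes\rho)\cong\pi\otimes\Ind_N^G\rho.\qedhere \]
\end{proof}

In the next two lemmas $G$ is a Lie group.

\begin{lemma}\label{lem-cent}
Let $J\subset I$ be closed normal subgroups with $V=I/J$ connected and abelian. If $N$ is
absorbing, then so is the centralizer of $V$ in $N$.
\end{lemma}

\begin{proof}
Let $\fr v$ be the Lie algebra of $V$. Then $\wh V$ is a closed subgroup of $\fr v^*$ and
contains a basis $\chi_1,\dots,\chi_n$. By Lemma \ref{lem-ext} there are irreducible
representations $\sigma_i$ of $G/J$ with $\chi_i\prec\sigma_i|_V$. The product of their
spectral measures is a $G$-covariant projection valued measure on $(\fr v^*)^n$ for
$\sigma_1\otimes\cdots\otimes\sigma_n$. Its support contains $(\chi_1,\dots,\chi_n)$, so it
does not vanish on the open set of bases. Let $\pi$ be the corresponding subrepresentation,
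which is pure.

The group $H=GL(\fr v^*)$ acts simply transitively on the bases. Thus Lemma
\ref{lem-imp}(i) applies to $\pi$ and the natural map $\theta:G\to H$, whose kernel is the
centralizer of $V$. Use Lemma \ref{lem-shrink} with $\tau=\pi|_N$ and
$u=(1\oplus\lambda_H)\circ\theta|_N$.
\end{proof}

\begin{lemma}\label{lem-twist}
Let $M$, $N$ and $I_0\subset\cdots\subset I_l$ be closed normal subgroups with
$[M,N]\subset I_l$. Suppose that each $I_j/I_{j-1}$ is connected, abelian and centralized
by $M$ and $N$. If $N$ is absorbing, then so is $N'=\{x\in N:[M,x]\subset I_0\}$.
\end{lemma}

\begin{proof}
By induction we may assume $l=1$. Put $V=I_1/I_0$, and let $G_1\supset M,N$ be its
centralizer in $G$. Choose finitely many characters $\chi_i$ of $V$ with trivial joint
kernel. Since $V$ is central in $G_1/I_0$, this group has irreducible representations
$\tau_i$ in which $V$ acts by $\chi_i$. By Lemma \ref{lem-ext} there are $\sigma_i\in\wh G$
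with $\tau_i\prec\sigma_i|_{G_1}$. For $g\in M$ and $x\in N$ we have
\[ \tau_i(g)\tau_i(x)\tau_i(g)^{-1}=\chi_i([g,x])\,\tau_i(x). \]
So $\chi_i([g,\cdot\,])$ is a character of $N$, and tensoring with it does not change the
equivalence class of $\tau=\bigotimes_i\tau_i|_N$. Let $u$ be the direct sum of the
elements of the group generated by all these characters. Then $\ker u=N'$, and
$u\otimes\tau$ is a multiple of $\tau$. Apply Lemma \ref{lem-shrink} with
$\pi=\bigotimes_i\sigma_i$.
\end{proof}

\begin{prop}\label{prop-abs}
A Lie group $G$ with finitely many components has an absorbing subgroup $N$ such that
$N\supset\ker\Ad$ and $\Ad(N)$ is closed.
\end{prop}

\begin{proof}
Let $\fr n$ be the nilradical of $\fr g$, and $R$ the corresponding closed connected normal
subgroup. The terms $Z_j$ of the upper central series of $R$ are closed, connected and
normal in $G$. By Lemma \ref{lem-cent}, the joint centralizer $N_1$ of the groups
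$Z_j/Z_{j-1}$ is absorbing. Lemma \ref{lem-twist} with $M=R$ and $I_j=Z_j$ then shows that
the centralizer $N_2$ of $R$ in $G$ is absorbing.

Let $\fr z$ be the center of $\fr n$, and $\fr c$ the Lie algebra of $N_2$. The radical of
$\fr c$ is a solvable ideal of $\fr g$. Its derived algebra lies in
$\fr n\cap\fr c=\fr z$, which is central in $\fr c$. So this radical is nilpotent and
equals $\fr z$. Hence $\fr c=\fr z\oplus\fr s$, where $\fr s=[\fr c,\fr c]$ is a semisimple
ideal of $\fr g$. Write $\fr g=\fr m\oplus\fr s$, with $\fr m$ the centralizer of $\fr s$.
Both summands are $G$-invariant, $\fr m$ belongs to a closed connected normal subgroup $M$,
and $\fr m\cap\fr c=\fr z$. For $x\in N_2$ we have $(\Ad x-1)\fr g\subset\fr c$ by
normality, hence $(\Ad x-1)\fr m\subset\fr z$. Therefore $[M,N_2]\subset Z(R)=\exp\fr z$.

The reductive Lie algebra $\fr m/\fr n$ acts on $\fr z$. Its non-trivial simple finite
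dimensional modules have vanishing cohomology, because after complexification the Casimir
element or a central element acts by a non-zero scalar. Consequently there is a unique
decomposition $\fr z=\fr z_0\oplus\fr z_1$ in which all composition factors of $\fr z_0$
and none of $\fr z_1$ are trivial, and $H^1(\fr m/\fr n,\fr z_1)=0$. By uniqueness the
summands are $G$-invariant.

Let $\fr z^{(j)}\subset\fr z_0$ consist of the vectors killed by all products of $j$
elements of $\fr m$, with $\fr z^{(0)}=0$. The kernel of $\exp$ on $\fr z$ is discrete and
$M$-invariant, so it lies in $\fr z^{(1)}$. It follows that the normal subgroups
$I_j=\exp(\fr z_1+\fr z^{(j)})$, $j\ge0$, are closed. They increase to $Z(R)$, and the
successive quotients are centralized by $M$ and $N_2$. By Lemma \ref{lem-twist},
\[ N=\{x\in N_2:[M,x]\subset\exp\fr z_1\} \]
is absorbing. It contains $\ker\Ad$, $\exp\fr z_1$ and $\exp\fr s$.

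For $x\in N$, the map $\delta=(\Ad x-1)|_{\fr m}$ vanishes on $\fr n$ and takes values in
the abelian ideal $\fr z_1$. As $\Ad x$ is an automorphism,
$\delta[X,Y]=[\delta X,Y]+[X,\delta Y]$. So $\delta$ is a $1$-cocycle of $\fr m/\fr n$, and
$\delta=\ad v$ for some $v\in\fr z_1$. Thus $\Ad(N)$ lies in the closed subgroup
$(1+\ad\fr z_1)\times\Aut(\fr s)$ of $GL(\fr m)\times GL(\fr s)$. It contains the identity
component of this subgroup, so it is closed.
\end{proof}

We now drop the countability assumptions. For connected groups a reduction to Lie quotients
appears in \cite{Ch2}. We need it for almost connected groups, that is, for $G/G^0$
compact.

\begin{lemma}\label{lem-lie}
Let $G$ be almost connected. If $\alpha_k$ is injective for every Lie quotient $G/K$ by a
compact normal subgroup, then it is injective for $G$.
\end{lemma}

\begin{proof}
By the splitting theorem of Iwasawa and Glu\v skov \cite[Theorem A]{Gl}, every identity
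neighborhood contains a compact normal subgroup $K$ such that $G/K$ is a Lie group and $G$
is locally the direct product of $K$ and a local Lie group. Thus the universal covering
$L\to(G/K)^0$ lifts to a homomorphism $i:L\to G$ whose image commutes with $K$. The group
$G_1=K\,i(L)$ is normal, of finite index $d$.

Let $\sigma\in\wh G$ be trivial on $Z$. If $K$ is small enough, it has a non-zero fixed
vector in $\sigma$ and so acts trivially. Fix such a $K$, let $A=Z(G/K)$, and let
$A_*\subset A$ be the image of $Z$, a closed subgroup. If $xK\in A$, then
$x^d\in K\,i(l)$ with $l$ central in $L$. Hence $y=i(l)$ is central in $G_1$, and
$\prod_{s\in G/G_1}sys^{-1}$ is an element of $Z$ that is congruent to $x^{d^2}$ modulo
$K$. So $A/A_*$ has finite exponent. As $A$ is a compactly generated abelian Lie group,
$A/A_*$ is finite.

Let $K'\subset K$ run through the compact normal subgroups with Lie quotient. The images of
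the groups $Z(G/K')$ in $A$ are directed downwards and contain $A_*$. Their intersection is
$A_*$: if $xK$ lies in all of them, then the compact sets $\{y\in xK:[y,G]\subset K'\}$
have a common point, which is central. By finiteness one of these images equals $A_*$. For
that $K'$, the representation $\sigma$ of $G/K'$ is trivial on the center. So $[\sigma]=1$
in $C_k(G/K')$, and hence in $C_k(G)$.
\end{proof}

\section{Results}

\begin{theorem}\label{th-main}
Let $G$ be any locally compact group and $2\le k\le\infty$. Then the kernel of $\alpha_k$
is the closure of the identity in $C_k(G)$, and $\alpha_k$ induces an isomorphism of
topological groups
\[ C_k(G)/\ol{\{1\}}\cong\wh{Z(G)} . \]
\end{theorem}

\begin{proof}
Inversion in $C_k(G)$ is continuous, since conjugation is a homeomorphism of $\wh G$.
Translations are continuous too. Indeed, let $E\subset C_k(G)$ be closed and
$\tau\in\wh G$. Then
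\[ \{\sigma:[\sigma][\tau]\in E\}=\{\sigma:\supp(\sigma\otimes\tau)\subset p^{-1}(E)\}, \]
and the right side is closed because tensoring with $\tau$ preserves weak containment. Put
$D=\ol{\{1\}}$. Then $D^{-1}=D$, and $cD=\ol{\{c\}}\subset D$ for $c\in D$. So $D$ is a
subgroup. By continuity $D\subset\ker\alpha_k$.

Let $u$ be the direct sum of the elements of the closed set $S=p^{-1}(D)$, so that
$\supp u=S$. Since $D$ is a subgroup, $u$ satisfies the hypotheses of Lemma \ref{lem-bls}.
It is trivial on $Z$. Conversely $\sigma\otimes\ol\sigma\prec u$ for all $\sigma\in\wh G$,
so an element of $\ker u$ is scalar in every irreducible representation and therefore
central. Thus $\supp\lambda_{G/Z}\subset S$.

Now let $r(\sigma)=1$. Choose irreducibles $\tau\prec\lambda_{G/Z}$ and
$\tau'\prec\sigma\otimes\tau$. By (\ref{eq-proj}) also $\tau'\prec\lambda_{G/Z}$, whence
$[\sigma]=[\tau'][\tau]^{-1}\in D$. So $\ker\alpha_k=D$, and the induced bijection is a
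homeomorphism by Lemma \ref{lem-quot}.
\end{proof}

\begin{coro}\label{cor-top}
Every continuous t-map of order $2$ from $\wh G$ to a Hausdorff abelian group has the form
$\beta\circ r$, with a unique continuous homomorphism $\beta$ on $\wh{Z(G)}$. The
topological group $Z(G)$ is determined by the space $\wh G$, its conjugation, and the
relation $\tau\prec\sigma\otimes\sigma'$.
\end{coro}

By Theorem \ref{th-main}, $\alpha_k$ is a topological isomorphism as soon as it is
injective. The same then holds for all $\alpha_l$ with $l\ge k$.

\begin{theorem}\label{th-binary}
The map $\alpha_2:C(G)\to\wh{Z(G)}$ is an isomorphism in each of the following cases.
\begin{itemize}
\item[(a)] $G$ is a Lie group with finitely many components, and $\Ad(G)$ is closed.
\item[(b)] $G$ is the group of rational points of a linear algebraic group over a local
field of characteristic zero.
\item[(c)] $G$ is countable and discrete, and has a finite subset whose centralizer meets
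the union $F$ of the finite conjugacy classes only in $Z(G)$. This includes all finitely
generated groups, all countable linear groups and all countable icc groups.
\end{itemize}
\end{theorem}

\begin{proof}
We verify condition (c) of Proposition \ref{prop-crit}, with $\rho=1$.

(a) Take $N=G$ and $\kappa$ from Lemma \ref{lem-kappa}. It is carried by $1$ by Lemma
\ref{lem-conj}(i).

(b) The group is of type I \cite{BE}, so $\gamma$ is carried by $1$. Realize $G$ as a
matrix group, and let $\mathcal A$ be its linear span, of dimension $n$. Conjugation
defines a homomorphism $G\to GL(\mathcal A)$ with kernel $Z$. It comes from a morphism of
algebraic groups on the Zariski closure of $G$. Its image is therefore locally closed
\cite[Theorem 3.1.3]{Zi}, hence closed. So $G/Z$ acts freely and properly on the non-empty
open set $\Omega\subset G^n$ of bases of $\mathcal A$. Take $N=G$ and
$\kappa=L^2(\Omega)\subset\gamma^{\otimes n}$.

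(c) List the finite subset as a tuple in $G^n$, $n\ge1$, and let
$\kappa\subset\gamma^{\otimes n}$ be the permutation representation on its orbit. The group
$F/Z$ acts freely on this orbit. Moreover $\kappa\otimes\lambda_{G/F}$ is contained in
$(\gamma\otimes\lambda_{G/F})^{\otimes n}$, which is carried by $1$ by Lemma
\ref{lem-conj}(ii). Take $N=F$. In the three examples one can use, respectively, a
generating set, a subset spanning the same matrix algebra as $G$, and $\{e\}$.
\end{proof}

Connected semisimple and connected nilpotent Lie groups fall under (a). Lemma \ref{lem-lie}
extends the result to all connected nilpotent locally compact groups.

\begin{theorem}\label{th-conn}
The map $\alpha_\infty:C_\infty(G)\to\wh{Z(G)}$ is an isomorphism for every almost
connected locally compact group $G$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-lie} we may assume that $G$ is a Lie group with finitely many components.
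Take $N$ from Proposition \ref{prop-abs}, and $\rho$ with $\Ind_N^G\rho$ pure. Then $Z$
acts on $\Ind_N^G\rho$, and hence on $\rho$, by a character. Lemma \ref{lem-kappa} provides
$\kappa$, which is carried by $1$ by Lemma \ref{lem-conj}(i). So
$\kappa\otimes\Ind_N^G\rho$ is carried by a class of $C_\infty(G)$, and Proposition
\ref{prop-crit} applies.
\end{proof}

It remains to show that the quotient in Theorem \ref{th-main} cannot be omitted. All our
examples come from one construction of t-maps. Given a closed abelian subgroup $A\subset G$
and $\sigma\in\wh G$, let $A_\sigma$ be the closed subgroup of those $a\in A$ for which
$\sigma(a)$ is scalar.

\begin{lemma}\label{lem-obs}
Let $D\subset\wh A$ be a subgroup, not necessarily closed, that contains
$(A_{\sigma_1}\cap\cdots\cap A_{\sigma_n})^\perp$ for all finite $n\le k$ and all
$\sigma_i\in\wh G$. If $\chi$ is a character of $G$ with $\chi|_A\notin D$, then
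$[\chi]\ne1$ in $C_k(G)$.
\end{lemma}

\begin{proof}
Extend the character by which $A_\sigma$ acts in $\sigma$ to some $\psi_\sigma\in\wh A$.
The coset $\varphi(\sigma)=\psi_\sigma D$ does not depend on the extension, and
$\varphi(\ol\sigma)=\varphi(\sigma)^{-1}$. If
$\tau\prec\sigma_1\otimes\cdots\otimes\sigma_n$, then $\bigcap_iA_{\sigma_i}$ acts in
$\tau$ by $\prod_i\psi_{\sigma_i}$. For $n\le k$ this gives
$\psi_\tau^{-1}\prod_i\psi_{\sigma_i}\in D$. So $\varphi:\wh G\to\wh A/D$ is a t-map of
order $k$, and $\varphi(\chi)\ne1$.
\end{proof}

\begin{theorem}\label{th-counter}
(i) Let $p$ be a prime and $G=\ZZ_p\rtimes\ZZ$, where the generator of $\ZZ$ multiplies by
$1+p$. Then $Z(G)$ is trivial, but $C_\infty(G)$ is not.

(ii) There is a countable discrete group, nilpotent of class two, for which $\alpha_\infty$
is not injective.

(iii) For every finite $k\ge2$ there is a connected, simply connected, metabelian Lie group
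for which $\alpha_k$ is not injective.

In particular, $C(G)\to\wh{Z(G)}$ fails to be an isomorphism in all three cases.
\end{theorem}

\begin{proof}
(i) The center is trivial because $1+p$ has infinite order. Every irreducible $\sigma$ has
a non-zero vector fixed by some $p^n\ZZ_p$, so it is trivial on this normal subgroup. Let
$A=\ZZ$. Since $(1+p)^{p^n}\equiv1\bmod p^n$, the subgroup $p^n\ZZ$ is central in
$G/p^n\ZZ_p$, and $A_\sigma\supset p^n\ZZ$. Thus Lemma \ref{lem-obs} applies with
$k=\infty$ and $D\subset\TT$ the group of roots of unity of $p$-power order. Every
character of $A$ extends to $G$, and $D\ne\TT$.

(ii) Let $B$ and $A$ be the additive groups of finitely supported column vectors and of
finitely supported $\mathbb N\times\mathbb N$ matrices over $\mathbb F_2$. Put
$G=(B\times B)\rtimes A$, where $a\cdot(b,z)=(b,z+ab)$. The center is $0\times B$. So the
central character of an irreducible $\sigma$ is given by an arbitrary row vector $\zeta$,
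and $A_\sigma\supset\{a:\zeta a=0\}$. Identify $\wh A$ with the group of all matrices $Y$
by the pairing $(-1)^{\tr(Ya)}$. The annihilator of
$\{a:\zeta_1a=\cdots=\zeta_na=0\}$ is the compact group of matrices $\sum_iy_i\zeta_i$,
where the $y_i$ are arbitrary columns. Hence we may take for $D$ the matrices of finite
rank. The character $(b,z,a)\mapsto(-1)^{\tr a}$ is trivial on the center. On $A$ it
corresponds to the identity matrix, which is not in $D$.

(iii) Let $n=k+1$. Consider the vector groups $\fr a=\fr{sl}_n(\RR)\times\RR^2$ and
$W=\mathbb C^2\times\RR^n\times\RR^n$. For $a=(X,s,t)\in\fr a$ put
$m(a)=X+(s+\sqrt2\,t)I$ and
\[ a\cdot(w_1,w_2,b,z)=\big(e^{2\pi is}w_1,\ e^{2\pi it}w_2,\ b,\ z+m(a)b\big). \]
Let $G=W\rtimes\fr a$. The action is faithful since $\sqrt2$ is irrational, so the center
of $G$ is the last factor $\RR^n$ of $W$. Take $A=\fr{sl}_n(\RR)\times\ZZ^2$. If $\sigma$
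has central character $z\mapsto e^{2\pi i\zeta z}$, with $\zeta$ a row vector, then
$A_\sigma\supset\{a\in A:\zeta m(a)=0\}$. Indeed, such an $a$ commutes with $G$ modulo
$\ker\sigma$. Define
\[ j:M_n(\RR)\to\wh A,\qquad j(Y)(a)=e^{2\pi i\tr(Ym(a))}, \]
and let $D$ be the image of $j$.

Given $\sigma_1,\dots,\sigma_k$ with central characters $\zeta_1,\dots,\zeta_k$, let $E$ be
the space of matrices $\sum_iy_i\zeta_i$ with columns $y_i\in\RR^n$. Its elements have rank
less than $n$, so $E\cap\RR I=0$. Therefore $j|_E$, followed by restriction to
$\fr{sl}_n(\RR)$, is an injective linear map. In particular $j|_E$ is proper, and $j(E)$ is
closed. Its annihilator is $\{a\in A:\zeta_im(a)=0\text{ for all }i\}$, which is contained
in $\bigcap_iA_{\sigma_i}$. Hence $(\bigcap_iA_{\sigma_i})^\perp\subset j(E)\subset D$, and
Lemma \ref{lem-obs} applies.

The characters of $A$ that are trivial on $\fr{sl}_n(\RR)$ form a torus $\TT^2$. It meets
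$D$ only in the one-parameter group $j(\RR I)$, which is a proper subgroup. Each point of
this torus extends to a character of $G$ that is trivial on $W$, and thus on the center.
\end{proof}

\begin{rema}
By Theorem \ref{th-conn}, the groups in (iii) satisfy $C_\infty(G)\cong\wh{Z(G)}$. So the
map $C_k(G)\to C_\infty(G)$ need not be injective for any given finite $k$, and Theorem
\ref{th-conn} fails for every bound on the length of the tensor products. These groups also
show that the closedness of $\Ad(G)$ cannot be dropped from Theorem \ref{th-binary}(a).
\end{rema}

\begin{rema}
The topology of $\wh G$ is indispensable in Corollary \ref{cor-top}. All irreducible
representations of the group $G$ in (i) are finite dimensional, since each $G/p^n\ZZ_p$ has
a center of finite index. Hence $G$ and its Bohr compactification $bG$ have the same
irreducible representations, the same fusion rules and the same abstract chain groups. It
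follows that $Z(bG)$ is non-trivial, although $Z(G)$ is trivial. Thus
\cite[Corollary 3.2]{Mu}, by which the ordered representation ring determines the center,
does not extend to this class of groups.
\end{rema}

\begin{rema}
The introduction of the arXiv version of \cite{Ch2} also asserts $C(G)\cong\wh{Z(G)}$ for
all groups having a closed abelian normal subgroup with compact quotient. That statement
needs a further hypothesis. Let $G=\ZZ\times\ZZ_p\times\ZZ_p$ with product
\[ (a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab'). \]
The subgroup $\{b=0\}$ is abelian, normal and cocompact, and the center is $\{a=b=0\}$. A
central character is trivial on some $p^n\ZZ_p$, and then $(p^n,0,0)$ acts as a scalar. As
in (i), Lemma \ref{lem-obs} shows that the character $(a,b,c)\mapsto e^{ia}$ gives a
non-trivial element of $\ker\alpha_\infty$.
\end{rema}

\begin{rema}
For second countable $G$, the kernel of $\alpha_k$ is either trivial or uncountable. For if
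it is countable, then one of its classes has non-zero measure for $\lambda_{G/Z}$, and
Proposition \ref{prop-crit}(b) holds. We have no description, in terms of the structure of
$G$ alone, of all groups for which the kernel is trivial. In particular we do not know
whether $\alpha_\infty$ is injective for every compactly generated Lie group, which would
cover connected Lie groups and finitely generated groups at once.
\end{rema}

\end{document}
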